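\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spec}{spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The BCS Critical Temperature at High Density:\\ A Short Proof and Two Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Henheik's second--order formula for the BCS critical temperature at high density, and remove two of his four conditions on the potential. For potentials with a very strong singularity at the origin, the original argument uses a lower bound that does not follow from its hypotheses. We prove the formula whenever this bound holds, and show by an example that it can fail otherwise. We also correct the accompanying leading--order formula.

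\medskip\noindent
\textbf{Keywords:} BCS theory, Critical Temperature, Birman--Schwinger Principle\\
\textbf{Mathematics subject classification:} 81Q10, 46N50, 82D55
\end{abstract}

\section{Introduction}
In the theory of Bardeen, Cooper and Schrieffer \cite{bcs}, fermions with pair interaction $2V$ and chemical potential $\mu>0$ are superconducting at temperature $T$ if the gap equation
\begin{equation*}
\Delta(p)=-\frac{1}{(2\pi)^{3/2}}\int_{\R^3}\hat V(p-p')\frac{\Delta(p')}{E(p')}\tanh\frac{E(p')}{2T}\D p'
\end{equation*}
has a solution $\Delta\neq0$. Here $E(p)=\sqrt{(p^2-\mu)^2+|\Delta(p)|^2}$ and $\hat V(p)=(2\pi)^{-3/2}\int V(x)\E^{-\I p\cdot x}\D x$. Such a solution exists exactly when $T$ lies below a critical temperature $T_c$ \cite{hhss}.

The asymptotics of $T_c$ at weak coupling were found by Frank, Hainzl, Naboko and Seiringer \cite{fhns} and by Hainzl and Seiringer \cite{hs}, who also treated low density \cite{hslow}. Motivated by the superconducting domes predicted by Langmann, Triola and Balatsky \cite{langmann}, Henheik \cite{henheik} studied the high--density limit $\mu\to\infty$. His main result, Theorem~7 in \cite{henheik}, is the formula
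\begin{equation}\label{eq:formula}
T_c=\mu\Big(\frac8\pi\E^{\gamma-2}+o(1)\Big)\E^{\pi/(2\sqrt\mu\,b_\mu)}
\end{equation}
for a class of radial potentials, where $b_\mu$ is an effective scattering length and $\gamma$ is Euler's constant. The energy gap in this limit is treated in \cite{hl}, and the methods for the three regimes are compared in \cite{hlr}. We know of no other proof of \eqref{eq:formula}.

Our proof starts, like Henheik's, from the reduction to the Fermi sphere in \cite{hs}. We then write the Birman--Schwinger operator as an integral of positive operators $A_k$, one for each sphere $|p|=k$. The kernel of $A_k$ shows at once that $A_k$ is Lipschitz in $k$. This controls the remainder by the single function $\|A_k\|$, at the cost of a logarithm. Moreover, $b_\mu$ is by definition the bottom of a spectrum, so the variational principle applies to it directly and no ground state has to be identified. As a result we need neither the auxiliary parameter $\kappa$ of \cite{henheik} and its removal, nor degenerate perturbation theory, weighted $L^p$--bounds for Bessel functions, or rearrangements.

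Section~\ref{sec:results} contains a leading--order formula (Theorem~\ref{thm:1}) and the main result \eqref{eq:formula} (Theorem~\ref{thm:2}). The corresponding two theorems of \cite{henheik} are false in the generality stated there. Each of our theorems therefore contains an added condition, and each is followed by a counterexample showing that the condition cannot be omitted (Propositions~\ref{prop:1} and~\ref{prop:2}). For the main result, the added condition concerns only very singular potentials, and it is an inequality that the original proof already uses. The proofs are in Section~\ref{sec:proofs}. That of \eqref{eq:formula} consists of the opening of that section and Section~\ref{sec:thm2}, together with the Bessel bound quoted in Section~\ref{sec:bessel}.

\section{Main Results}\label{sec:results}

\subsection{Preliminaries}
Throughout, $V\in L^1(\R^3)\cap L^{3/2}(\R^3)$ is real, radial and not identically zero. We use the linear characterization of $T_c$ from \cite{hhss}.

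\begin{defi}[Critical temperature]
With $K_{T,\mu}(p)=|p^2-\mu|/\tanh(|p^2-\mu|/2T)$ and $p=-\I\nabla$, set
\begin{equation*}
T_c=\inf\{T>0: K_{T,\mu}+V\ge0\}\,,
\end{equation*}
where the inequality is understood for quadratic forms on $H^1(\R^3)$.
\end{defi}

As in \cite{laptev,fhns}, the interaction on the Fermi sphere is described by the compact operator
\begin{equation*}
(\mathcal V_\mu u)(\omega)=\frac1{(2\pi)^{3/2}}\int_{\Sph^2}\hat V(\sqrt\mu(\omega-\omega'))\,u(\omega')\D\omega'
\end{equation*}
on $L^2(\Sph^2)$. Its eigenvalue on spherical harmonics of degree $\ell$ is $(2\pi^2)^{-1}\int V(x)j_\ell(\sqrt\mu|x|)^2\D x$, where $j_\ell$ is the spherical Bessel function. We put
\begin{equation*}
e_\mu=\inf\spec\mathcal V_\mu\le0\,,\qquad
\bar e_\mu=\frac1{2\pi^2}\sup_{\ell}\int_{\R^3}|V(x)|\,j_\ell(\sqrt\mu|x|)^2\D x\,.
\end{equation*}
If $W\in L^1(\R^3)$ is radial and $\hat W\ge0$, then the analogous operator for $W$ has a non--negative symmetric kernel with constant row integrals. By the Schur test its norm is the eigenvalue of the constant function. Thus, with $j_0(r)=\sin r/r$,
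\begin{equation}\label{eq:schur}
\sup_\ell\Big|\int_{\R^3}W(x)j_\ell(k|x|)^2\D x\Big|=\int_{\R^3}W(x)j_0(k|x|)^2\D x\qquad(k>0)\,.
\end{equation}

\subsection{Results}
We begin with the leading order.

\begin{thm}\label{thm:1}
Suppose that $e_\mu<0$ for all large $\mu$. Then $T_c>0$ for these $\mu$, and
\begin{equation*}
\frac1{\log(\mu/T_c)}=-\sqrt\mu\,\big(e_\mu+o(\bar e_\mu)\big)\qquad(\mu\to\infty)\,.
\end{equation*}
If $\bar e_\mu=O(|e_\mu|)$, for instance if $V\le0$, it follows that
\begin{equation}\label{eq:leading}
\lim_{\mu\to\infty}\sqrt\mu\,e_\mu\log\frac\mu{T_c}=-1\,.
\end{equation}
\end{thm}

Theorem~2 in \cite{henheik} asserts \eqref{eq:leading} without a condition on $\bar e_\mu$. Its proof drops a small remainder from an operator which is not self--adjoint and whose norm can diverge when $\bar e_\mu/|e_\mu|$ is unbounded. The assertion itself can then fail.

\begin{prop}\label{prop:1}
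There is a real radial $V\in L^1\cap L^{3/2}$ with $\hat V<0$, and hence with $e_\mu<0$ for all $\mu$, such that $\limsup_{\mu\to\infty}\sqrt\mu\,e_\mu\log(\mu/T_c)\ge0$.
\end{prop}

For the second order we recall Definition~5 of \cite{henheik}. We write $V_\pm=\max\{\pm V,0\}$, and $B_\varepsilon$ for the ball of radius $\varepsilon$ about the origin.

\begin{defi}[Admissible potentials]\label{def:adm}
Let $s^*_\pm=\sup\{s\ge0:|x|^{-s}V_\pm\in L^1\}$ and $s^*=\min\{s^*_+,s^*_-\}$. The potential $V$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] For some $R>0$, the exponents $\sup\{r\ge0:\int_{B_\varepsilon}V_\pm=o(\varepsilon^r)\text{ as }\varepsilon\to0\}$ do not change when $V_\pm$ is replaced by the symmetric decreasing rearrangement of $V_\pm\one_{B_R}$.
\item[(b)] Either $|x|^{-2}V\in L^1$ and $\int|x|^{-2}V<0$, or $|x|^{-2}V\notin L^1$ and $s^*_-<s^*_+$.
\item[(c)] $s^*>1$.
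\item[(d)] If $s^*\ge53/27$, then $V\in L^p$ for some $p>5/3$. (This is waived if the angular momenta of the ground states of $\mathcal V_\mu$ stay bounded as $\mu\to\infty$.)
\end{itemize}
\end{defi}

We shall not use (a) or (d). For very singular potentials we need the following condition.
\begin{itemize}
\item[(e)] If $s^*\le5/3$, then for every $\delta>0$ there is $c_\delta>0$ such that $\int_{B_\varepsilon}V_-\ge c_\delta\,\varepsilon^{s^*+\delta}$ for all small $\varepsilon$.
\end{itemize}
This is no restriction if $V=O(|x|^{-\alpha})$ near the origin with $\alpha<4/3$, as for the Gaussian and Yukawa potentials. It also holds when $V$ is comparable to $-|x|^{-\alpha}$ near the origin with $4/3\le\alpha<2$.

For $u\in L^2(\Sph^2)$ let $\hat\varphi(p)=(2\pi)^{-3/2}\int_{\Sph^2}\hat V(p-\sqrt\mu\,\omega)u(\omega)\D\omega$ and $\Phi_u(q)=\int_{\Sph^2}|\hat\varphi(\sqrt\mu\,q\omega)|^2\D\omega$ for $q>0$. Following \cite{hs,henheik}, define $\mathcal W_\mu$ and $b_\mu$ by
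\begin{align*}
\langle u,\mathcal W_\mu u\rangle&=\sqrt\mu\int_0^\infty\Big(\frac{q^2}{|q^2-1|}\big(\Phi_u(q)-\Phi_u(1)\big)+\Phi_u(1)\Big)\D q\,,\\
b_\mu&=\frac\pi2\inf\spec(\mathcal V_\mu-\mathcal W_\mu)\,.
\end{align*}

\begin{thm}\label{thm:2}
Assume {\rm(b)}, {\rm(c)} and {\rm(e)}. Then $T_c>0$ and $b_\mu<0$ for large $\mu$, the limit \eqref{eq:leading} holds, and
\begin{equation}\label{eq:second}
\lim_{\mu\to\infty}\Big(\log\frac\mu{T_c}+\frac\pi{2\sqrt\mu\,b_\mu}\Big)=2-\gamma-\log\frac8\pi\,.
\end{equation}
\end{thm}

Theorem~7 in \cite{henheik} asserts \eqref{eq:second} for all admissible $V$. For $s^*>5/3$, Theorem~\ref{thm:2} proves that statement under fewer hypotheses. In the remaining range, admissibility alone does not suffice.

\begin{prop}\label{prop:2}
Let $r_n=2^{-6^n}$. The potential
\begin{equation*}
V(x)=-\sum_{n\ge0}r_n^{-9/5}\,\E^{-|x|^2/(2r_n^2)}
\end{equation*}
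is admissible, with $s^*=6/5$. Along $\mu=r_n^{-4/3}$, the bracket in \eqref{eq:second} tends to $-\infty$.
\end{prop}

\begin{rmk}[On condition (e)]
The inequality in (e) is used in Case~2 of the proof of Lemma~13 in \cite{henheik}. Admissibility gives it only along a sequence of radii. We use (e) solely to obtain $e_\mu\le-c_\delta\,\mu^{-(s^*+\delta)/2}$, which is the conclusion of that lemma. Our proof thus covers every admissible potential for which that conclusion is true. We do not claim that $5/3$ is the exact threshold for needing (e).
\end{rmk}

\begin{rmk}[Superconducting domes]
The decay of $T_c$ at high density, on which the existence of domes in \cite{henheik} rests, is unaffected by the two counterexamples. Condition (c) alone gives $T_c\le C\mu\exp(-c\mu^{\theta/2})$ for some $\theta>0$ and all large $\mu$; see \eqref{eq:apriori} and \eqref{eq:rho} below.
\end{rmk}

\section{Proofs}\label{sec:proofs}
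We write $k=\sqrt\mu$, $t=T/\mu$ and $t_c=T_c/\mu$. For $q>0$ let $K_t(q)=|q^2-1|/\tanh(|q^2-1|/2t)$ and $K_0(q)=|q^2-1|\le K_t(q)$. Constants $c,C>0$ may depend on $V$ and on fixed exponents, but not on $k$, $t$, $q$ or $\ell$.

Let $v=|V|^{1/2}$, and let $S=1$ where $V\ge0$ and $S=-1$ elsewhere. Then $V=vSv$ and $S^2=1$. The operator $vp^{-2}v$ has kernel $v(x)v(y)/(4\pi|x-y|)$, so it is Hilbert--Schmidt by the Hardy--Littlewood--Sobolev inequality \cite[Thm.~4.3]{liebloss}. Hence $v|p|^{-1}$ is compact.

For $k>0$ define $G_k:L^2(\R^3)\to L^2(\Sph^2)$, the operator $A_k\ge0$ and the number $a(k)$ by
\begin{equation*}
(G_kf)(\omega)=\sqrt k\,\widehat{vf}(k\omega)\,,\qquad A_k=G_k^*G_k\,,\qquad a(k)=\|A_k\|=\|G_k\|^2\,.
\end{equation*}
The kernel of $A_k$ is
\begin{equation*}
A_k(x,y)=v(x)\,\frac{\sin(k|x-y|)}{2\pi^2|x-y|}\,v(y)\,.
\end{equation*}
Taking Hilbert--Schmidt norms gives $\|A_k-A_{k'}\|\le\|V\|_1|k-k'|$ and $a(k)\le\|V\|_1k$. Therefore
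\begin{equation}\label{eq:lip}
\|A_{kq}-qA_k\|\le Ck|q-1|\qquad(q>0)\,.
\end{equation}
By the plane wave expansion, $G_k^*$ maps the spherical harmonics $Y_\ell^m$ to the mutually orthogonal functions $\I^\ell\sqrt{2k/\pi}\,v(x)j_\ell(k|x|)Y_\ell^m(x/|x|)$. Hence
\begin{equation}\label{eq:a}
a(k)=\frac k{2\pi^2}\sup_\ell\int_{\R^3}|V(x)|\,j_\ell(k|x|)^2\D x=k\bar e_\mu\,.
\end{equation}

In polar coordinates in momentum space, the Birman--Schwinger operator becomes
\begin{equation}\label{eq:decomp}
vK_{T,\mu}^{-1}v=\int_0^\infty\frac q{K_t(q)}A_{kq}\D q=m(t)A_k+R_t\,,
\end{equation}
where the integrals are understood as quadratic forms and
\begin{equation*}
m(t)=\int_0^\infty\Big(\frac{q^2}{K_t(q)}-1\Big)\D q\,,\qquad
R_t=\int_0^\infty\Big(\frac q{K_t(q)}\big(A_{kq}-qA_k\big)+A_k\Big)\D q\,.
\end{equation*}
Such an integral over spheres and its Lipschitz continuity appear, for weak coupling, in Cuenin and Merz \cite[Sec.~3]{cm}; a scalar version is in \cite{hs}. The elementary integral $m(t)$ is continuous in $t>0$ and is evaluated in \cite[Lemma~1]{hs}:
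\begin{equation}\label{eq:m}
m(t)=\log\frac1t+\gamma-2+\log\frac8\pi+o(1)\qquad(t\to0)\,.
\end{equation}

By \eqref{eq:lip}, $R_t$ also makes sense at $t=0$. Write $G=G_k$. For $f=SG^*u$ we have $\widehat{vf}=\sqrt k\,\hat\varphi$, and so $\langle f,A_{kq}f\rangle=k^2q\,\Phi_u(q)$. Comparing with the definitions of $\mathcal V_\mu$ and $\mathcal W_\mu$, we find
\begin{equation}\label{eq:VW}
GSG^*=k\mathcal V_\mu\,,\qquad GSR_0SG^*=k\mathcal W_\mu\,.
\end{equation}

\begin{lem}\label{lem:R}
Let $k\ge2$ and $0\le t\le1$. Then $R_t=N_t+H_t$, where $H_t=\int_2^\infty qK_t(q)^{-1}A_{kq}\D q$ and
\begin{align}
\|N_t\|&\le\int_0^2\frac{q\,\|A_{kq}-qA_k\|}{|q-1|}\D q+Ca(k)\le C\log k\,\sup_{0<q\le2}q\,a(kq)+\frac Ck\,,\label{eq:N}\\
0\le H_t&\le\frac43\int_2^\infty A_{kq}\frac{\D q}q=\frac43\,v\,\frac{\one_{|p|>2k}}{p^2}\,v\,.\label{eq:H}
\end{align}
Moreover, $R_t$ is norm continuous in $t$, and $\|R_t-R_0\|\le Ckt$.
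\end{lem}

\begin{proof}
We have
\begin{equation*}
N_t=\int_0^2\frac q{K_t(q)}(A_{kq}-qA_k)\D q+\Big(2-\int_2^\infty\Big(\frac{q^2}{K_t(q)}-1\Big)\D q\Big)A_k\,.
\end{equation*}
The coefficient of $A_k$ is bounded because $K_0\le K_t\le K_1$. Since $K_t(q)\ge|q-1|$, the first inequality in \eqref{eq:N} follows. For the second, use \eqref{eq:lip} where $|q-1|<k^{-2}$ and the triangle inequality elsewhere. The bound \eqref{eq:H} holds since $K_t(q)\ge3q^2/4$ for $q\ge2$. Finally, \eqref{eq:lip} and $1-\tanh y\le2\E^{-2y}$ give
\begin{equation*}
\int_0^\infty\Big(\frac q{K_0(q)}-\frac q{K_t(q)}\Big)\|A_{kq}-qA_k\|\D q\le Ck\int_0^\infty\E^{-|q-1|/t}\D q\le Ckt\,.
\end{equation*}
This bounds $\|R_t-R_0\|$, and continuity follows by dominated convergence.
\end{proof}

Set $\rho(k)=\sup_{0\le t\le1}\|R_t\|$ and $\beta=-2kb_\mu/\pi$. Let $\lambda=1/m(t_c)$, with $\lambda=0$ if $t_c=0$. The identity in the next lemma is the reduction from the proof of Theorem~1 in \cite{hs}. We include its proof, since we need it uniformly in $\mu$.

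\begin{lem}\label{lem:BS}
Suppose that $a(k)\to0$ and $\rho(k)\to0$ as $k\to\infty$. Then for all large $k$
\begin{equation}\label{eq:identity}
\lambda=-\inf\spec\,G(S+R_{t_c})^{-1}G^*\,,
\end{equation}
and consequently
\begin{gather}
0\le\lambda\le2a(k)\,,\qquad t_c\le C\E^{-1/(2a(k))}\,,\label{eq:apriori}\\
|\lambda+ke_\mu|\le2a(k)\rho(k)\,,\qquad|\lambda-\beta|\le2a(k)\rho(k)^2+Ckt_c\,.\label{eq:errors}
\end{gather}
\end{lem}

\begin{proof}
The operator $X=vK_{T,\mu}^{-1/2}$ is compact and norm continuous in $t>0$, being the product of $v|p|^{-1}$ and the bounded multiplier $|p|K_{T,\mu}^{-1/2}$. We have $K_{T,\mu}+V=K_{T,\mu}^{1/2}(1+X^*SX)K_{T,\mu}^{1/2}$, and $K_{T,\mu}$ increases strictly with $T$. Hence the bottom of the spectrum of $1+X^*SX$ is negative for $t<t_c$ and positive for $t>t_c$. If $t_c>0$, then $0$ is an eigenvalue at $t=t_c$.

Fix $t_1\in(0,1]$ such that $m>0$ on $(0,t_1]$. Take $k$ so large that $\rho(k)\le1/2$ and $m(t_1)a(k)<1/2$. By \eqref{eq:decomp}, $\|X\|<1$ at $t=t_1$, so $t_c<t_1$. For $t\le t_1$ we have $\|(S+R_t)^{-1}\|\le2$. Thus $E_t=G(S+R_t)^{-1}G^*$ is compact and self--adjoint, and $h(t)=\inf\spec E_t\in[-2a(k),0]$ is continuous on $[0,t_1]$. Again by \eqref{eq:decomp},
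\begin{equation*}
1+SXX^*=S(S+R_t)\big(1+m(t)(S+R_t)^{-1}G^*G\big)\,.
\end{equation*}
For bounded $Y,Z$, the operator $1+YZ$ is injective if and only if $1+ZY$ is. Using this twice, we see that $1+X^*SX$ is injective if and only if $1+m(t)E_t$ is.

It follows that $1+m(t)h(t)$ has no zero in $(t_c,t_1]$. It is positive at $t_1$, and hence on the whole interval. If $t_c>0$, then $1+m(t_c)E_{t_c}$ has a kernel, so $1+m(t_c)h(t_c)\le0$, and continuity forces equality. If $t_c=0$, then $0\le-h(t)<1/m(t)\to0$ as $t\to0$. In both cases $\lambda=-h(t_c)$, which is \eqref{eq:identity}.

Now \eqref{eq:apriori} follows from $h\ge-2a(k)$ and \eqref{eq:m}. For $R=R_{t_c}$, the resolvent identity gives
\begin{equation*}
\|(S+R)^{-1}-S\|\le2\rho(k)\,,\qquad\|(S+R)^{-1}-S+SRS\|\le2\rho(k)^2\,.
\end{equation*}
The bottom of the spectrum of a self--adjoint operator moves by at most the norm of a self--adjoint perturbation. Together with \eqref{eq:VW} and $\|R-R_0\|\le Ckt_c$, this proves \eqref{eq:errors}.
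\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
The positivity of $T_c$ goes back to \cite{fhns}; here is a direct argument. Fix $\mu$ and suppose that $T_c=0$. With $Q=XX^*=m(t)A_k+R_t$, we then have $Q+QSQ=X(1+X^*SX)X^*\ge0$ for all $t>0$. Dividing by $m(t)^2$ and letting $t\to0$ gives $G^*\mathcal V_\mu G\ge0$. Since $k\mathcal V_\mu=GSG^*$ vanishes on the orthogonal complement of the range of $G$, this means $e_\mu=0$.

Next we check the hypotheses of Lemma~\ref{lem:BS}. By \eqref{eq:a} and \eqref{eq:bessel},
\begin{equation*}
a(k)\le C\int_{\R^3}|V(x)|\,k(1+k|x|)^{-5/3}\D x\,.
\end{equation*}
The weights have a fixed $L^3$--norm and tend to $0$ almost everywhere as $k\to\infty$, hence weakly in $L^3$. So $a$ is bounded and $a(k)\to0$.

For $1/2\le q\le2$ we interpolate the bounds in \eqref{eq:bessel}, as in \cite{henheik}:
\begin{equation*}
|j_\ell(qr)-j_\ell(r)|\le C\min\{|q-1|r,\,(1+r)^{-5/6}\}\le C|q-1|^{1/11}(1+r)^{-2/3}\,.
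\end{equation*}
The computation leading to \eqref{eq:a}, followed by H\"older's inequality, yields
\begin{equation*}
\|G_{kq}-\sqrt q\,G_k\|^2\le C|q-1|^{2/11}\int_{\R^3}|V(x)|\,k(1+k|x|)^{-4/3}\D x\le C|q-1|^{2/11}\,.
\end{equation*}
Hence $\|A_{kq}-qA_k\|\le C|q-1|^{1/11}$, and this remains true for $q<1/2$ because $a$ is bounded. The integral in \eqref{eq:N} therefore tends to $0$ by dominated convergence. The right side of \eqref{eq:H} tends to $0$ in norm because $v|p|^{-1}$ is compact. Thus $\rho(k)\to0$.

Lemma~\ref{lem:BS} now gives $t_c\to0$ and $\lambda=-ke_\mu+o(a(k))$. By \eqref{eq:m} and \eqref{eq:apriori}, we have $1/\log(1/t_c)=\lambda+O(a(k)^2)$. Since $a(k)=k\bar e_\mu$, the theorem follows. \qed

\subsection{Proof of Proposition~\ref{prop:1}}
We use that $e_\mu$ depends only on the values of $\hat V$ on $|p|\le2k$, whereas $T_c$ also depends on higher frequencies. Let $U\ne0$ be a radial Schwartz function with $\hat U\ge0$ supported in $\{2<|p|<3\}$. Note that $U(0)>0$. For $0<t<1$ and $\varepsilon>0$, define $\psi$ by
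\begin{equation*}
\hat\psi(p)=\frac{\one_{|p|<2}}{Z_tK_t(|p|)}+\varepsilon\one_{|p|<5}\ \ge0\,,\qquad Z_t=\int_{|p|<2}\frac{\D p}{K_t(|p|)}\,.
\end{equation*}
The first summand has integral $1$. Keeping only the cross terms in $\langle\psi,U\psi\rangle$, we get
\begin{equation*}
\langle\psi,(K_{t,1}-2^{-n}U)\psi\rangle\le2Z_t^{-1}+C\varepsilon^2-2^{1-n}\varepsilon\,U(0)\,.
\end{equation*}
As $Z_t\to\infty$ for $t\to0$, this is negative if we first choose $\varepsilon$ small and then $t=\tau_n$ small. Call the resulting function $\psi_n$. Put $k_0=1$, $k_n=2^nk_{n-1}(1+\log(1/\tau_n))$, and
\begin{equation*}
V(x)=-\E^{-|x|^2}-\sum_{n\ge1}2^{-n}k_n^2\,U(k_nx)\,.
\end{equation*}
The series converges in $L^1\cap L^{3/2}$, and $\hat V<0$.

Let $\mu=k_n^2$. Every summand of $V$ has a non--positive Fourier transform, so the test function $\psi_n(k_nx)$ shows that $T_c\ge\tau_n\mu$. On the other hand, the summands with index at least $n$ do not contribute to $\mathcal V_\mu$. Applying \eqref{eq:schur} and $j_0(r)^2\le r^{-2}$ to the others gives $|e_\mu|\le Ck_{n-1}/k_n^2$. Therefore
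\begin{equation*}
\sqrt\mu\,e_\mu\log\frac\mu{T_c}\ge-C\,\frac{k_{n-1}}{k_n}\log\frac1{\tau_n}\ge-C2^{-n}\,,
\end{equation*}
which proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}
We need an upper bound on $a(k)$ and a lower bound on $|e_\mu|$. Both are proved after the theorem.

\begin{lem}\label{lem:upper}
Assume {\rm(c)}. Then $a(k)\le Ck^{-\theta}$ for all $k>0$, whenever $0<\theta<\min\{s^*,5/3\}-1$. If $s^*>5/3$, the bound also holds for some $\theta\in(2/3,1)$.
\end{lem}

\begin{lem}\label{lem:lower}
Assume {\rm(b)}. Then $-ke_\mu\ge ck^{-1}$ for large $k$. If moreover $s^*\le5/3$ and {\rm(e)} holds, then for every $\delta>0$ we have $-ke_\mu\ge c_\delta k^{1-s^*-\delta}$ for large $k$.
\end{lem}

Inserting any of the bounds of Lemma~\ref{lem:upper} into \eqref{eq:N} and \eqref{eq:H} gives
\begin{equation}\label{eq:rho}
a(k)\le Ck^{-\theta}\,,\qquad\rho(k)\le Ck^{-\theta}\log k\qquad(k\ge2)\,.
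\end{equation}
In particular, Lemma~\ref{lem:BS} applies whenever (c) holds.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
There are exponents $\theta$ and $\sigma$ for which \eqref{eq:rho} holds and
\begin{equation*}
-ke_\mu\ge ck^{-\sigma}\,,\qquad 2\sigma<3\theta\,.
\end{equation*}
Indeed, if $s^*>5/3$, take $\sigma=1$ and $\theta>2/3$. Otherwise take $\sigma=s^*-1+\delta$ and $\theta=s^*-1-\delta$ with $0<5\delta<s^*-1$.

By \eqref{eq:errors}, $|\lambda+ke_\mu|\le Ck^{-2\theta}\log k=o(k^{-\sigma})$. Hence $\lambda=-ke_\mu(1+o(1))\ge ck^{-\sigma}$, and in particular $T_c>0$. By \eqref{eq:apriori}, $t_c\le C\exp(-ck^\theta)$. The second bound in \eqref{eq:errors} thus reads
\begin{equation*}
|\lambda-\beta|\le Ck^{-3\theta}(\log k)^2=o(\lambda^2)\,.
\end{equation*}
It follows that $\beta>0$ and
\begin{equation*}
m(t_c)+\frac\pi{2kb_\mu}=\frac1\lambda-\frac1\beta\longrightarrow0\,.
\end{equation*}
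Inserting \eqref{eq:m} gives \eqref{eq:second}. Likewise, $\lambda=-ke_\mu(1+o(1))$ gives \eqref{eq:leading}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By \eqref{eq:bessel}, $j_\ell(r)^2\le Cr^{-s}$ for $0\le s\le5/3$. So \eqref{eq:a} gives $a(k)\le Ck^{1-s}\int|V||x|^{-s}$, which is the first claim.

Let $s^*>5/3$. Since $a(k)\le Ck$, we may assume $k\ge1$. The function $W(x)=(1+|x|^2)^{-2}$ has Fourier transform $c\,\E^{-|p|}>0$, so \eqref{eq:schur} gives $\int Wj_\ell(k|x|)^2\le Ck^{-2}$. For every $\eta>0$ we have pointwise
\begin{equation*}
|V|\le k^{1/6}W+k^{-\eta/6}|V|^{1+\eta}W^{-\eta}\,.
\end{equation*}
Inserting this into \eqref{eq:a}, and using $j_\ell(r)^2\le Cr^{-5/3}$ for the second term, we obtain
\begin{equation*}
a(k)\le Ck^{-5/6}+Ck^{-2/3-\eta/6}\int_{\R^3}|V|^{1+\eta}W^{-\eta}|x|^{-5/3}\D x\,.
\end{equation*}
Choose $0<\eta\le1/3$ so small that $s=5/(3-6\eta)<s^*$. Then $W^{-\eta}|x|^{-5/3}\le C(1+|x|^{-5/3})$, and H\"older's inequality bounds the last integral by
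\begin{equation*}
C\int|V|^{1+\eta}+C\Big(\int|V|^{3/2}\Big)^{2\eta}\Big(\int|V||x|^{-s}\Big)^{1-2\eta}<\infty\,.
\end{equation*}
So $\theta=2/3+\eta/6$ works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Testing $\mathcal V_\mu$ with $u(\omega)=(4\pi)^{-1/2}\E^{-\I k\omega\cdot y}$ gives
\begin{equation}\label{eq:trial}
2\pi^2e_\mu\le\int_{\R^3}V(x)\,j_0(k|x-y|)^2\D x\qquad(y\in\R^3)\,.
\end{equation}
The case $y=0$ is the test function used in \cite{henheik}. Let $F_\pm=V_\pm*|x|^{-2}$; these functions are finite almost everywhere. At a point $y$ where both are finite, $k^2$ times the right side of \eqref{eq:trial} tends to $(F_+(y)-F_-(y))/2$ by the Riemann--Lebesgue lemma. For the first claim it therefore suffices to find $y$ with $F_+(y)<F_-(y)<\infty$.

In the first alternative of (b), take $y=0$. In the second, $s^*_-\le2$, and there is $s\in(0,2)$ with
\begin{equation}\label{eq:moment}
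\int V_+|x|^{-s}<\int V_-|x|^{-s}\le\infty\,.
\end{equation}
Indeed, if $s^*_-<2$, any $s$ strictly between $s^*_-$ and $\min\{s^*_+,2\}$ will do. If $s^*_-=2$, then $\int V_+|x|^{-2}<\infty=\int V_-|x|^{-2}$, and by Fatou's lemma we can take $s$ close to $2$. By scaling, $\int|y|^{-1-s}|x-y|^{-2}\D y=c_s|x|^{-s}$ with $0<c_s<\infty$. So \eqref{eq:moment} says that $\int F_+|y|^{-1-s}<\int F_-|y|^{-1-s}$. Hence $F_+<F_-$ on a set of positive measure, as required.

For the second claim, (b) gives $s^*<s^*_+$, and we may assume $s^*+2\delta<\min\{s^*_+,2\}$. We use \eqref{eq:trial} with $y=0$. Since $j_0(r)^2\le r^{-s^*-2\delta}$ for all $r$, and $j_0(r)^2\ge1/2$ for $r\le1$,
\begin{equation*}
2\pi^2e_\mu\le k^{-s^*-2\delta}\int V_+|x|^{-s^*-2\delta}-\frac12\int_{B_{1/k}}V_-\,.
\end{equation*}
By (e), this is at most $-c_\delta k^{-s^*-\delta}$ for large $k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:2}}
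The $n$th summand of $V$ has $L^1$--norm $Cr_n^{6/5}$ and $L^{3/2}$--norm $Cr_n^{1/5}$. For $s<3$ we have $\int|V||x|^{-s}=C_s\sum_nr_n^{6/5-s}$, so $s^*=s^*_-=6/5$, while $V_+=0$. Since $V_-$ is symmetric decreasing, (a)--(d) all hold, and Lemma~\ref{lem:BS} applies. We show that the third--order term in \eqref{eq:identity} is not negligible.

We have $S=-1$ and $\hat V(p)=-\sum_ir_i^{6/5}\E^{-r_i^2p^2/2}$. Let $k=r_n^{-2/3}$ with $n$ large, so that $r_n=k^{-3/2}$ and $r_{n-1}=k^{-1/4}$. Write $a=a(k)$. By \eqref{eq:a} and \eqref{eq:schur}, for $k'\le2k$,
\begin{equation*}
k'a(k')\le\frac1{2\pi^2}\int_{\R^3}|V(x)|\min\{4k^2,|x|^{-2}\}\D x\le C\sum_{i<n}r_i^{-4/5}+Ck^2\sum_{i\ge n}r_i^{6/5}\le Ck^{1/5}\,.
\end{equation*}
Thus $a\le Ck^{-4/5}$, and $\|N_0\|\le Ck^{-4/5}\log k$ by \eqref{eq:N}.

Let $u$ be the normalized constant function and $f=G^*u$. Then $\|f\|^2=a$ by \eqref{eq:schur}. For $kq\le1/r_n$, that is for $q\le\sqrt k$, the $n$th summand of $\hat V$ alone gives $\Phi_u(q)\ge cr_n^{12/5}=ck^{-18/5}$. Hence
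\begin{equation*}
\langle f,H_0f\rangle\ge k^2\int_2^{\sqrt k}\Phi_u(q)\D q\ge ck^{-11/10}\,,\qquad|\langle f,N_0f\rangle|\le Ck^{-8/5}\log k\,.
\end{equation*}
By \eqref{eq:VW}, $\beta=\sup\spec G(1+R_0)G^*$. Testing with $u$ shows that $\beta\ge a+ck^{-11/10}$.

Now let $u'$ be a normalized eigenvector of $G(1+R_0)G^*$ with eigenvalue $\beta$, and put $g=G^*u'$. Then $\|g\|^2\le a$ and $\langle g,R_0g\rangle\ge\beta-a$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\|R_0g\|^2\ge\frac{(\beta-a)^2}a\ge ck^{-7/5}\,.
\end{equation*}
By \eqref{eq:identity}, $\lambda=\sup\spec G(1-R_{t_c})^{-1}G^*$. Since $(1-z)^{-1}\ge1+z+z^2/2$ for $|z|\le1/2$, and $t_c$ decays faster than any power of $k$ by \eqref{eq:apriori},
\begin{equation*}
\lambda\ge\langle g,(1-R_0)^{-1}g\rangle-Ckt_c\ge\beta+\tfrac12\|R_0g\|^2-Ckt_c\ge\beta+ck^{-7/5}\,.
\end{equation*}
As $0<\beta<\lambda\le2a$, we conclude that
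\begin{equation*}
m(t_c)+\frac\pi{2kb_\mu}=-\frac{\lambda-\beta}{\lambda\beta}\le-\frac{ck^{-7/5}}{4a^2}\le-ck^{1/5}\,.
\end{equation*}
In view of \eqref{eq:m}, this proves the proposition. \qed

\subsection{Properties of spherical Bessel functions}\label{sec:bessel}
We used the following bounds, which are also used in \cite{henheik}:
\begin{equation}\label{eq:bessel}
|j_\ell(r)|\le C(1+r)^{-5/6}\,,\qquad|j_\ell'(r)|\le1\qquad(\ell\in\mathbb N_0,\ r\ge0)\,.
\end{equation}
The representation $j_\ell(r)=\frac12(-\I)^\ell\int_{-1}^1\E^{\I rz}P_\ell(z)\D z$ \cite[Eq.~10.1.14]{as}, in which the Legendre polynomial satisfies $|P_\ell|\le1$, gives $|j_\ell|\le1$ and $|j_\ell'|\le1$. The decay follows from $j_\ell(r)=\sqrt{\pi/(2r)}\,J_{\ell+1/2}(r)$ and Landau's inequality \cite{landau}, which states that $|J_\nu(r)|\le0.7858\,r^{-1/3}$ for all $\nu>0$ and $r>0$.

\end{document}
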